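\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\cantor}{\mathfrak{C}}

\title{An elementary proof of rigidity for groups constructed using Jones' technology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Jones' technology turns a group isomorphism $K\to K^2$ into an action of Thompson's group $V$ on $K$. Generalising work of Brothier, De Nicola Larsen proved that isomorphisms between the resulting groups $K\rtimes V$ preserve supports, up to a homeomorphism of the Cantor space and a centre-valued morphism.

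We give a short proof of this theorem that does not use Rubin's reconstruction theorem. The homeomorphism is found by taking one commutator with an element of $K$, and the centre-valued morphism is handled by a uniqueness argument. The only results we quote are Stone duality and the fact that $V$ is a finitely generated infinite simple group.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This article concerns isomorphisms between groups built with Jones' technology \cite{jones}, a method for producing actions of Thompson's groups from functors. Applied to a group morphism $\alpha:\Gamma\to\Gamma^2$ or $\omega:\Gamma^2\to\Gamma$, it gives a group $K$, an isomorphism $R:K\to K^2$, and an action of Thompson's group $V$ on $K$ determined by $R$. The semidirect products $K\rtimes V$ include restricted and unrestricted wreath products over the dyadic rationals. They also include the groups in which $K$ consists of the locally constant maps from the Cantor space $\cantor=\{0,1\}^{\mathbb N}$ to $\Gamma$.

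Each $a\in K$ has a support, a closed subset of $\cantor$. Brothier discovered that isomorphisms respect supports in the case of restricted wreath products \cite{brothierI}, and that they do so modulo the centre in the case of locally constant maps \cite{brothierII}. De Nicola Larsen \cite{dnl} extended this to every $R$, and used the result to classify the unrestricted wreath products and to study their automorphisms.

\subsection{Main results}
We give a new proof of the main theorem of \cite{dnl}.

\begin{theoremA}[De Nicola Larsen]\label{thm:A}
Let $G=K\rtimes V$ and $\wt G=\wt K\rtimes V$ come from group isomorphisms $R:K\to K^2$ and $\wt R:\wt K\to\wt K^2$. For every isomorphism $\theta:G\to\wt G$, there are an isomorphism $\kappa^0:K\to\wt K$, a morphism $\zeta:G\to Z\wt G$ and a homeomorphism $\varphi$ of $\cantor$ with
\[
\theta(a)=\kappa^0(a)\,\zeta(a)\quad\text{and}\quad\supp(\kappa^0(a))=\varphi(\supp(a))\qquad\text{for all }a\in K,
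\]
and for which $\theta^0:av\mapsto\kappa^0(a)\,\theta(v)$ is an isomorphism $G\to\wt G$.
\end{theoremA}

We also prove the more detailed form \cite[Theorem 3.20]{dnl}. Our references to \cite{dnl} follow the arXiv version of December 2023.

\begin{theoremA}[De Nicola Larsen]\label{thm:B}
For $\theta$ as above, there is exactly one tuple consisting of an isomorphism $\kappa^0:K\to\wt K$, a morphism $\zeta:G\to Z\wt G$, a map $c:V\to\wt K$ and a homeomorphism $\varphi$ normalising $V$ such that, writing $\psi(v)=\varphi v\varphi^{-1}$, we have for all $a\in K$ and $v,v'\in V$:
\begin{enumerate}
\item $\theta(av)=\kappa^0(a)\,\zeta(av)\,c_v\,\psi(v)$;
\item $c_{vv'}=c_v\cdot\psi(v)\,c_{v'}\,\psi(v)^{-1}$;
\item $\supp(\kappa^0(a))=\varphi(\supp(a))$.
\end{enumerate}
\end{theoremA}

For a clopen set $U\subseteq\cantor$, write $K_U\leq K$ and $V_U\leq V$ for the subgroups supported in $U$. The proof rests on two observations.

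The first is that $V_{U^c}$ centralises $[V_U,K]$. We transport this relation by $\theta$ and test it on one element of $\wt K$ with small support. This shows at once that $\theta(V_U)$ and $\theta(V_{U^c})$ move disjoint sets of points (Lemma \ref{lem:disjoint}), and the homeomorphism $\varphi$ follows by taking centralisers.

The second is that two support-preserving morphisms which agree modulo the centre are equal (Lemma \ref{lem:unique}). We may therefore define $\kappa^0$ using only the two halves of $\cantor$. Uniqueness then forces $\kappa^0$ to be invertible and compatible with the actions of $V$.

\subsection{Other results on rigidity}
The proof in \cite{dnl}, which develops that of \cite{brothierII}, has four stages.
\begin{enumerate}
\item[(i)] One shows that $\theta(K)=\wt K$.
\item[(ii)] Rubin's reconstruction theorem \cite{rubin89,rubin96}, applied to the quotient $V$, provides $\varphi$.
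\item[(iii)] One computes the centre and shows that $\theta(K_U)\subseteq\wt K_{\varphi(U)}\cdot Z\wt G$.
\item[(iv)] The morphism $\zeta$ is assembled over the leaves of a tree, and is checked to be independent of the tree and invariant under $V$. The inclusion $ZG\subseteq[G,G]$ is then proved and used to show that $\theta^0$ is bijective.
\end{enumerate}
Our two observations replace (ii) and (iv). Stage (ii) is the substantial external input, and Rubin's theorem is also quoted in recent work on labelled Thompson groups \cite{zhao}. The shortest proof of it that we know, by Belk, Elliott and Matucci \cite{bem}, passes through algebraic disjointness, regular open sets and ultrafilters. Theorem \ref{thm:A} needs none of that development.

We keep the statements of (i) and (iii) and prove them briefly. Lemma \ref{lem:kernel} condenses an argument of Brothier, given in \cite[Theorem 3.15]{dnl}. Lemma \ref{lem:central} is \cite[Lemma 3.18]{dnl}, and our proof rearranges the ideas used there. Testing against elements of small support and recovering local subgroups as centralisers are standard devices from Rubin's work. Concluding by Stone duality is familiar from the theory of full groups, for example \cite{medynets}.

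\subsection{Plan of the article}
Section \ref{sec:prelims} recalls the group $V$ and its action on $K$. Section \ref{sec:groups} begins with the basic properties of supports. Subsection \ref{subsec:iso} proves Theorem \ref{thm:A} in full, and Theorem \ref{thm:B} for $K\neq\{e\}$. When $K=\{e\}$, Theorem \ref{thm:B} is just the classical description of $\aut(V)$. For completeness, Subsection \ref{subsec:trivial} covers this case by adapting an argument of Rubin.

\section{Preliminaries}\label{sec:prelims}
We write $[g,h]=ghg^{-1}h^{-1}$, and $ZH$ for the centre of a group $H$. The letters $U,W$ always denote clopen subsets of $\cantor$, and $U^c=\cantor\setminus U$. We use Stone duality \cite{stone} in the following form: every automorphism of the poset of clopen subsets of $\cantor$ is induced by a unique homeomorphism.

\subsection{Thompson's group $V$}
For a finite binary word $u$, the set $\cantor_u=\{ux \mid x\in\cantor\}$ is a \emph{standard dyadic interval} (sdi). A partition of $\cantor$ into sdis is an \emph{sdp}. By halving sdis, we can partition $\cantor$ into $n$ sdis for every $n\geq1$, and any non-empty clopen set into $n$ sdis for every large $n$.

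The group $V$ consists of the homeomorphisms $u_ix\mapsto w_ix$, where $(\cantor_{u_i})_{i=1}^n$ and $(\cantor_{w_i})_{i=1}^n$ are sdps. It is infinite, finitely generated and simple \cite[Section 6]{cfp}. We say that $v\in V$ \emph{carries $u$ to $w$} if $v(ux)=wx$ for all $x\in\cantor$. Let $V_U$ be the subgroup fixing $U^c$ pointwise.

\begin{lemma}\label{lem:V}
The following hold.
\begin{enumerate}
\item If $U\neq\emptyset$, then $V_U\cong V$.
\item If $\cantor_u,\cantor_w\subsetneq U$, then some element of $V_U$ carries $u$ to $w$. In particular, the $V_U$-orbit of any point of $U$ is dense in $U$.
\item The centraliser of $V_U$ in $V$ is $V_{U^c}$.
\item The set of points moved by any $v\in V$ has clopen closure.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Partition $U$ and $\cantor$ into equally many sdis, and conjugate by the resulting prefix replacement $U\to\cantor$.

(2) Partition $U\setminus\cantor_u$ and $U\setminus\cantor_w$ into equally many sdis, and match them up.

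(3) Clearly $V_{U^c}$ centralises $V_U$. If $v\notin V_{U^c}$, then $vI\cap I=\emptyset$ for some sdi $I\subseteq U$, and so $vV_Iv^{-1}=V_{vI}\neq V_I$.

(4) If $u_i\neq w_i$, then $u_ix=w_ix$ has at most one solution $x$. The closure in question is therefore the union of the $\cantor_{u_i}$ with $u_i\neq w_i$.
\end{proof}

\subsection{Jones' technology}
Let $R=(R_0,R_1):K\to K^2$ be a group isomorphism. Define the \emph{coordinates} $a(u)\in K$ of $a\in K$ by $a(\epsilon)=a$ for the empty word $\epsilon$, and $a(ui)=R_i(a(u))$ for $i=0,1$. Thus $a(u)(m)=a(um)$. Every sdp $(\cantor_{u_i})_{i=1}^n$ arises by repeated halving, so
\begin{equation}\label{eq:coords}
K\to K^n,\quad a\mapsto(a(u_1),\dots,a(u_n))\quad\text{is an isomorphism.}
\end{equation}
Under the \emph{Jones action}, the element $v:u_ix\mapsto w_ix$ of $V$ sends $a$ to the element whose coordinate at each $w_i$ is $a(u_i)$. In the semidirect product $G=K\rtimes V$ we then have
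\begin{equation}\label{eq:action}
(vav^{-1})(w)=a(u)\quad\text{whenever $v$ carries $u$ to $w$.}
\end{equation}
Indeed, this holds for all pairs $(u_im,w_im)$, and so for the pairs $(um,wm)$ with $m$ of a fixed large length. Now apply \eqref{eq:coords}.

\begin{remark}
A morphism $\alpha:\Gamma\to\Gamma^2$ or $\omega:\Gamma^2\to\Gamma$ makes the groups $\Gamma^{\{0,1\}^n}$ into a direct or inverse system, with limit $K(\alpha)$ or $K(\omega)$. Sorting words by their first letter gives the isomorphism $R$ from this limit to its square. The groups $G(\alpha)$ and $G(\omega)$ of \cite{dnl} are the associated semidirect products, so Theorems \ref{thm:A} and \ref{thm:B} cover both.
\end{remark}

\section{Groups constructed from a Jones action}\label{sec:groups}
We let $G=K\rtimes V$ act on $\cantor$ through its quotient $V$.

\begin{definition}[{\cite{dnl}}]
The \emph{support} $\supp(a)$ of $a\in K$ is the set of $x\in\cantor$ such that $a(u)\neq e$ for every prefix $u$ of $x$. Put $K_U=\{a\in K\mid\supp(a)\subseteq U\}$.
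\end{definition}

\begin{lemma}\label{lem:K}
Let $a\in K$ and $g\in G$.
\begin{enumerate}
\item The set $\supp(a)$ is closed, and it misses $\cantor_u$ if and only if $a(u)=e$.
\item Each $K_U$ is a subgroup, and $K_{U\sqcup W}=K_U\times K_W$. The coordinate at $u$ maps $K_{\cantor_u}$ isomorphically onto $K$.
\item $\supp(gag^{-1})=g(\supp(a))$, and hence $gK_Ug^{-1}=K_{gU}$.
\item $V_{U^c}$ centralises $K_U$, and $[V_U,K]\subseteq K_U$.
\item $ZG\subseteq K$, and $ZG\cap K_U=\{e\}$ if $U\neq\cantor$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The complement of $\supp(a)$ is the union of the $\cantor_w$ with $a(w)=e$. If these cover $\cantor_u$, then by compactness $a(um)=e$ for all $m$ of some fixed length, so $a(u)=e$.

(2) If $U$ is a union of parts of an sdp, then by (1) the isomorphism \eqref{eq:coords} identifies $K_U$ with the product of the corresponding factors of $K^n$.

(3) This is clear for $g\in K$, and follows from \eqref{eq:action} for $g\in V$.

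(4) If $v\in V_{U^c}$ and $a\in K_U$, then $a$ and $vav^{-1}$ both lie in $K_U$, and by \eqref{eq:action} they have the same coordinate at each $u$ with $\cantor_u\subseteq U$. So they are equal. Likewise $V_U$ centralises the second factor of $K=K_U\times K_{U^c}$. It normalises the first, so $[V_U,K]\subseteq K_U$.

(5) The first claim holds because $ZV=\{e\}$. The support of a central element is closed and $V$-invariant, so it is $\emptyset$ or $\cantor$ by Lemma \ref{lem:V}(2).
\end{proof}

\subsection{Isomorphism structure}\label{subsec:iso}
Fix an isomorphism $\theta:G\to\wt G$ as in Theorem \ref{thm:A}.

\begin{lemma}\label{lem:kernel}
We have $\theta(K)=\wt K$.
\end{lemma}
\begin{proof}
Let $p:G\to V$ be $\theta$ followed by the quotient map. If $p(K)\neq\{e\}$, then $p(K)=V$ by simplicity. In that case $p(K_{\cantor_0})$ and $p(K_{\cantor_1})$ are commuting normal subgroups that generate $V$. They are conjugate, hence equal, and so $V$ is abelian, which is false. Thus $\theta(K)\subseteq\wt K$, and the same argument applies to $\theta^{-1}$.
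\end{proof}

Consequently $\theta$ induces an automorphism $\psi$ of $V$, and $\theta(v)=c_v\,\psi(v)$ for a unique $c_v\in\wt K$. Note that $\theta(v)$ acts on $\cantor$ as $\psi(v)$.

If $K$ is trivial, then so is $\wt K$, and Theorem \ref{thm:A} holds with any $\varphi$. For the rest of this subsection we assume that $K\neq\{e\}$. The assumption is used only in the proof of the next lemma.

\begin{lemma}\label{lem:disjoint}
No point of $\cantor$ is moved by both $\psi(V_U)$ and $\psi(V_{U^c})$.
\end{lemma}
\begin{proof}
Suppose that $f\in\theta(V_U)$ moves $x$, and let $g\in\theta(V_{U^c})$. By Lemmas \ref{lem:K}(4) and \ref{lem:kernel},
\[
g\text{ commutes with }[f,h]\text{ for every }h\in\wt K.
\]
Assume that $gx\notin\{x,fx\}$. Choose an sdi $I\ni x$ with $I,fI,gI$ pairwise disjoint, and a non-trivial $h\in\wt K_I$. The support of $[f,h]=(fhf^{-1})\,h^{-1}\in\wt K_{fI}\times\wt K_I$ meets $I$ and misses $gI$. So it is not $g$-invariant, contradicting Lemma \ref{lem:K}(3).

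Hence the $\theta(V_{U^c})$-orbit of $x$ has at most two points. The group $V_{U^c}$ is trivial or infinite simple, so it has no subgroup of index two. The orbit is therefore $\{x\}$.
\end{proof}

\begin{proposition}\label{prop:phi}
There is a unique homeomorphism $\varphi$ of $\cantor$ with $\psi(v)=\varphi v\varphi^{-1}$ for all $v\in V$.
\end{proposition}
\begin{proof}
Let $U^*$ be the closure of the set of points moved by $\psi(V_U)$. It is clopen by Lemma \ref{lem:V}(4), because $V_U$ is finitely generated. Clearly $\psi(V_U)\subseteq V_{U^*}$. By Lemma \ref{lem:disjoint} and continuity, $\psi(V_{U^c})$ fixes $U^*$ pointwise. So $V_{U^*}$ lies in the centraliser of $\psi(V_{U^c})$, which is $\psi(V_U)$ by Lemma \ref{lem:V}(3). Thus
\[
\psi(V_U)=V_{U^*}.
\]
The same reasoning applies to $\theta^{-1}$, so $\psi$ permutes the subgroups $V_U$. By Lemma \ref{lem:V}(2), $V_U\subseteq V_W$ if and only if $U\subseteq W$. Hence $U\mapsto U^*$ is an automorphism of the poset of clopen sets, and is induced by a homeomorphism $\varphi$.

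Applying $\psi$ to $vV_Uv^{-1}=V_{vU}$ gives $\psi(v)\varphi(U)=\varphi(vU)$ for all $U$, so $\psi(v)\varphi=\varphi v$. Any homeomorphism implementing $\psi$ must send each $U$ to $U^*$, which gives uniqueness.
\end{proof}

\begin{lemma}\label{lem:central}
If $U\neq\cantor$, then $\theta(K_U)\subseteq\wt K_{\varphi(U)}\times Z\wt G$.
\end{lemma}
\begin{proof}
The product is direct by Lemma \ref{lem:K}(5). Put $N=\theta(K_U)$, a normal subgroup of $\wt K$, and $W=\varphi(U^c)$. Call a word $u$ \emph{admissible} if $\cantor_u\subsetneq W$.

Given admissible $u$ and $w$, some element of $V_W=\psi(V_{U^c})$ carries $u$ to $w$. Write it as $\psi(v)$ with $v\in V_{U^c}$. Since $\theta(v)=c_v\psi(v)$ centralises $N$, formula \eqref{eq:action} gives
\begin{equation}\label{eq:graph}
b(w)=c_v(w)\,b(u)\,c_v(w)^{-1}\quad\text{for all }b\in N.
\end{equation}
Fix $b\in N$. For an admissible $w$, choose $u$ with $\cantor_u\subseteq W\setminus\cantor_w$. Conjugating $b$ by $\wt K_{\cantor_w}$ keeps it in $N$ and leaves the right side of \eqref{eq:graph} unchanged, while the left side runs over all conjugates of $b(w)$. So $b(w)\in Z\wt K$.

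Now \eqref{eq:graph} shows that $b(u)$ has the same value $z\in Z\wt K$ for all admissible $u$. For any word $m$ we get $z(m)=b(um)=z$, so $z$ commutes with $V$ by \eqref{eq:action}. Thus $z\in Z\wt G$. Finally, $(bz^{-1})(u)=e$ for all admissible $u$, and these $\cantor_u$ cover $W$. Hence $bz^{-1}\in\wt K_{\varphi(U)}$.
\end{proof}

Given a homeomorphism $\sigma$ of $\cantor$, call a morphism $\lambda:K\to\wt K$ \emph{$\sigma$-local} if $\lambda(K_U)\subseteq\wt K_{\sigma(U)}$ for all $U$. A closed set is the intersection of the clopen sets containing it, so this is equivalent to $\supp(\lambda(a))\subseteq\sigma(\supp(a))$ for all $a\in K$.

\begin{lemma}\label{lem:unique}
If two $\sigma$-local morphisms $\lambda,\mu:K\to\wt K$ agree modulo $Z\wt G$, then they are equal.
\end{lemma}
\begin{proof}
For $i=0,1$ and $a\in K_{\cantor_i}$, we have $\lambda(a)^{-1}\mu(a)\in\wt K_{\sigma(\cantor_i)}\cap Z\wt G=\{e\}$. Such elements $a$ generate $K$.
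\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B} for $K\neq\{e\}$]
On each $K_{\cantor_i}$, $i=0,1$, let $\zeta$ be $\theta$ followed by the projection $\wt K_{\varphi(\cantor_i)}\times Z\wt G\to Z\wt G$. Extend $\zeta$ to a morphism on $K=K_{\cantor_0}\times K_{\cantor_1}$, and define a morphism $\kappa^0:K\to\wt K$ by
\[
\kappa^0(a)=\theta(a)\,\zeta(a)^{-1}.
\]
If $U\subseteq\cantor_i$ and $a\in K_U$, Lemma \ref{lem:central} gives $\theta(a)=bz$ with $b\in\wt K_{\varphi(U)}\subseteq\wt K_{\varphi(\cantor_i)}$ and $z\in Z\wt G$, so $\kappa^0(a)=b$. In general $K_U=K_{U\cap\cantor_0}\times K_{U\cap\cantor_1}$, so $\kappa^0$ is $\varphi$-local. It remains to apply Lemma \ref{lem:unique} three times.

\textbf{Claim 1:} $\kappa^0$ is an isomorphism, and $\supp(\kappa^0(a))=\varphi(\supp(a))$ for all $a\in K$.

The same construction for $\theta^{-1}$ gives a $\varphi^{-1}$-local morphism $\lambda:\wt K\to K$ that agrees with $\theta^{-1}$ modulo $ZG$. The composites $\lambda\kappa^0$ and $\kappa^0\lambda$ are $\mathrm{id}$-local. Since $\theta(ZG)=Z\wt G$, they agree with the identity maps modulo $ZG$ and $Z\wt G$, respectively. By Lemma \ref{lem:unique} they are the identity maps. Locality of $\kappa^0$ and of $\lambda$ gives the two inclusions of supports.

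\textbf{Claim 2:} $\theta^0:av\mapsto\kappa^0(a)\theta(v)$ is an isomorphism.

Let $v\in V$. The morphisms
\[
a\mapsto\kappa^0(vav^{-1})\qquad\text{and}\qquad a\mapsto\theta(v)\,\kappa^0(a)\,\theta(v)^{-1}
\]
are both $\sigma$-local for $\sigma=\varphi v=\psi(v)\varphi$, and both agree with $a\mapsto\theta(vav^{-1})$ modulo $Z\wt G$. By Lemma \ref{lem:unique} they are equal, so $\theta^0$ is a morphism. It is bijective by Claim 1, because $\wt G=\wt K\rtimes\theta(V)$.

The map $g\mapsto\theta^0(g)^{-1}\theta(g)$ sends $av$ to $\zeta(a)$. It is centre-valued, hence a morphism, and so it extends $\zeta$ to $G$. This proves Theorem \ref{thm:A}, together with (1) and (3) of Theorem \ref{thm:B}. Property (2) is the identity $\theta(vv')=\theta(v)\theta(v')$ written out.

\textbf{Claim 3:} The tuple in Theorem \ref{thm:B} is unique.

In any such tuple, $\zeta$ is trivial on the non-abelian simple group $V$. Taking $a=e$ in (1) therefore determines $c$ and $\psi$, and hence $\varphi$ by Proposition \ref{prop:phi}. By (1) and (3), $\kappa^0$ is $\varphi$-local and agrees with $\theta$ modulo $Z\wt G$, so Lemma \ref{lem:unique} determines it. Then (1) determines $\zeta$.
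\end{proof}

\subsection{The trivial kernel}\label{subsec:trivial}
This subsection is not needed for Theorem \ref{thm:A}. To obtain Theorem \ref{thm:B} when $K=\{e\}$, we only have to reprove Lemma \ref{lem:disjoint}. The test element $h$ must now come from $V$, which costs a second commutator. The argument is adapted from Rubin's, as presented in \cite[Proposition 1.1]{bem}.

\begin{proof}[Proof of Lemma \ref{lem:disjoint} for $K=\{e\}$]
The groups $A=\psi(V_U)$ and $B=\psi(V_{U^c})$ commute. Suppose that $x$ is moved by some $f\in A$, and also by $B$. Then $B$ is infinite simple, so the orbit $Bx$ is infinite. Choose $g_1,\dots,g_5\in B$ and an sdi $I\ni x$ such that the $g_jI$ are pairwise disjoint and $fI\cap I=\emptyset$.

Let $h\in V_I$ be non-trivial. It does not commute with $f$, so $h\notin B$. Hence $\psi^{-1}(h)$ maps some sdi $J\subseteq U$ to a set disjoint from $J$. Choose non-commuting $s,t\in\psi(V_J)\subseteq A$. Then $hsh^{-1}$ commutes with $s$ and $t$, so $d=[[s,h],t]$ equals $[s,t]$, a non-trivial element of $A$.

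Expanding $[[s,h],t]$ shows that $d$ moves only points of $I\cup sI\cup tI\cup tsI$. Let $y$ be a point moved by $d$. Since $d$ commutes with $B$, it moves each $g_j^{-1}y$. So there are $j\neq k$ and $r\in\{e,s,t,ts\}$ with $g_j^{-1}y,\,g_k^{-1}y\in rI$. As $r$ commutes with $B$, we get $r^{-1}y\in g_jI\cap g_kI$, a contradiction.
\end{proof}

\end{document}
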